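# A Littlewood–Richardson rule for forests and northwest diagrams, and Liu's conjecture for chordal bipartite diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu's algorithmic Littlewood–Richardson rule decomposes the Specht module of a skew shape, and also computes a class in the Grassmannian. We give a subtraction-free algorithm that does both for a class containing all northwest diagrams and all forests. Its proof rests on two further theorems. For every diagram, the Schubert coefficients of the diagram variety are at most the Specht multiplicities, and they have the same support. For every chordal bipartite diagram, they are equal.

## 1. Introduction

A *diagram* is a set $D\subseteq[k]\times[m]$ of $d$ boxes. We also view it as a bipartite graph whose vertices are the rows and columns. Let $R(D)$ and $C(D)$ be its row symmetrizer and column antisymmetrizer. Its Specht module is
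$$S^D=\mathbb C[S_d]\,C(D)R(D)\cong\bigoplus_{\lambda\vdash d}(S^\lambda)^{\oplus c_\lambda(D)}.$$
Only partitions inside the $k\times m$ rectangle occur, and we consider only these.

For a $d$-dimensional linear space $L$ of $k\times m$ matrices, put
$$X_L=\overline{\{\operatorname{rowspan}[\,I\mid M\,]:M\in L\}}\subseteq \mathrm{Gr}(k,k+m),\qquad g_\lambda(L)=\int_{X_L}\sigma_\lambda .$$
Let $L_D$ be the space of matrices supported on $D$. Taking $L=L_D$ defines the *diagram variety* $X_D$ and the numbers $g_\lambda(D)$. (In [P1], diagram varieties are indexed by the complement of $D$.) For a skew shape, both $c_\lambda(D)$ and $g_\lambda(D)$ are Littlewood–Richardson coefficients.

We use the following classes of diagrams, all taken up to reordering rows and columns.

- $D$ is *northwest* if $(i,j'),(i',j)\in D$ with $i<i'$ and $j<j'$ implies $(i,j)\in D$. Permutation diagrams are northwest. So are row-convex diagrams, after sorting the rows by their left ends. In particular, skew shapes and the almost skew shapes of [L1] are northwest.
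- $D$ is *percentage-avoiding* if the same hypothesis implies $(i,j)\in D$ or $(i',j')\in D$.
- $D$ is *distance-hereditary* if each component can be built from one vertex by adding pendant vertices and duplicating rows or columns (see [BM]). Every forest is distance-hereditary.
- $D$ is *chordal bipartite* if it has no induced cycle of length at least six.

### Previous results

**Positive rules.** The main theorem of [L1], based on Coskun's degenerations [C], computes $c_\lambda(D)$ for skew shapes by counting the runs of an algorithm. A corollary there covers almost skew shapes. The most general known positive rule is that of Reiner and Shimozono [RS], for percentage-avoiding diagrams.

That rule does not cover forests. For example, take the tree with columns $\{0,a\}$ and $\{a\}$ for $a=1,2,3$. In any row order, some row $b$ lies between row $0$ and some row $a$. The columns $\{b\}$ and $\{0,a\}$ then violate percentage avoidance in either order.

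For forests, Liu [L2] obtained a branching rule and a recurrence for $c_\lambda(D)$ that uses subtraction. Branching rules are generalized in [L4]. Pawlowski [P2] gives a signed recursion for diagrams attached to positroids, and also treats diagrams with three rows.

**Geometry.** Liu [L3] conjectured that $g_\lambda(D)=c_\lambda(D)$ always holds. He proved this for skew shapes and forests, and he proved the weaker statement $\deg X_D=\dim S^D$ in further cases, including permutation diagrams. Billey and Pawlowski [BP] proved the conjecture for multiplicity-free permutation diagrams. Pawlowski [P1] disproved it for the $4\times4$ square with its diagonal removed. He also proved $g_\lambda\le c_\lambda$ for complements of permutation diagrams.

### New results

Section 2 defines *tame assemblies* of a diagram, and a nondeterministic algorithm on words that follows such an assembly.

**Theorem A.** *For any tame assembly of $D$, the number of runs of the algorithm with output $\lambda$ equals both $c_\lambda(D)$ and $g_\lambda(D)$. Every northwest diagram and every distance-hereditary diagram, in particular every forest, has a tame assembly.*

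To my knowledge, this is the first positive rule for the Specht modules of forests.

**Theorem B.** *For every diagram $D$ and every $\lambda$, we have $g_\lambda(D)\le c_\lambda(D)$. Moreover, $g_\lambda(D)>0$ if and only if $c_\lambda(D)>0$.*

Thus Liu's conjecture holds whenever $S^D$ is multiplicity-free. Since $\deg X_D=\sum_\lambda g_\lambda(D)\dim S^\lambda$, the conjecture for any given $D$ is also equivalent to its degree version.

**Theorem C.** *If $D$ is chordal bipartite, then $g_\lambda(D)=c_\lambda(D)$ for all $\lambda$.*

Theorem C contains all the cases of the conjecture listed above, as well as all permutation diagrams and all northwest diagrams.

We do not obtain a positive rule for every chordal bipartite diagram. Theorem A also does not contain all of [RS]: the hexagon is percentage-avoiding but has no assembly.

## 2. The rule

### Assemblies

A *layered diagram* is a diagram with an ordered partition $(U_0,\dots,U_t)$ of its vertices into *layers*. We require the row of each box to lie in a strictly earlier layer than its column. Empty layers may be inserted or deleted freely. There are three operations.

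- **Sum.** Take the disjoint union, layer by layer, of two layered diagrams with the same number of layers.
- **Merge.** Unite two consecutive layers that have no box between them.
- **Split.** Replace a layer with row set $R$ and column set $C$ by the two layers $R,C$, in this order, and add all boxes of $R\times C$.

An *assembly* of $D$ is an expression in these operations that starts from single vertices and produces $D$ with the two layers (all rows, all columns). It is *tame* if every Sum either has three layers or has a single vertex as its second summand.

### The algorithm

Each layered diagram in the assembly will be assigned a word in which the letter $i$ occurs $|U_i|$ times. A single vertex gets the only possible word. When layers are renumbered, so are the letters.

For a word $w$, let $\bar w$ be its increasing rearrangement and $w^{\rm rev}$ its reversal. Let $\operatorname{std}(w)$ be its standardization, the permutation obtained by numbering its letters in increasing order, with equal letters numbered from left to right.

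A *puzzle* is a tiling of an equilateral triangle by unit triangles with matching edge labels. The labels of each unit triangle, read clockwise from some edge, must be one of
$$(0,0,0),\ (1,1,1),\ (2,2,2),\ (1,0,3),\ (2,1,4),\ (2,0,5),\ (2,3,6),\ (4,0,7).$$

The operations act on words as follows.

- **Split** of a layer containing $b$ columns. Its letter is replaced by two consecutive letters. The leftmost $b$ occurrences become the larger letter, and the others become the smaller.
- **Merge** of layers $a$ and $a+1$. If every $a$ lies to the left of every $a+1$, identify the two letters. Otherwise the run stops without output.
- **Sum** of words $u,v$, with three layers. Choose a word $w$ and a puzzle whose left, right and bottom sides, read clockwise, are $\bar u\bar v$, $w$ and $(uv)^{\rm rev}$. The result is $w$.
- **Sum** of a word $u$ and a single letter $a$. Let $p$ be the number of letters $\le a$ in $ua$. Choose a word $w$ such that $\operatorname{std}(w)$ can be reached from $\operatorname{std}(ua)$ by swaps of the following kind. Each swap exchanges an entry $>p$ with an entry $\le p$ and lowers the number of inversions by exactly one. Each entry $>p$ is used exactly once. The result is $w$, and only $w$ counts as the choice.

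In both kinds of Sum, $w$ is a rearrangement of the concatenated input. When both kinds apply, fix either one in advance.

A *run* is a choice at every Sum. A completed run ends with a word in $0$ and $1$. Its *output* is the partition whose parts count the $1$s to the left of each $0$.

### Diagrams with tame assemblies

**Proposition 2.1.** *Every distance-hereditary diagram has a tame assembly.*

*Proof.* We use three layers. The first contains only rows, and the last only columns. The middle, *active*, layer contains only rows or only columns. Every single vertex starts out active.

The *union* of two such diagrams with active layers of the same type is their Sum. For active layers of opposite types, define a *join* as follows. Take the Sum, Split its middle layer, and Merge one of the two new layers into the adjacent outer layer. The other new layer stays active. This Merge is allowed because it unites vertices of the same type.

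Suppose a connected diagram has been built by unions and joins, and let $v$ be a vertex. Replacing $v$ in the expression by the union of $v$ and a new vertex duplicates $v$. Replacing it by the join of $v$ and a new vertex, with $v$ kept active, attaches a pendant vertex to $v$. So every component can be built this way.

In each component, Merge the active layer into the outer layer of its type and insert an empty middle layer. Then Sum the components. ∎

For a rooted tree, this just says to join each vertex to the subtrees of its children. A run for a forest has polynomial size and can be checked in polynomial time, so Theorem A puts these multiplicities in $\#\mathrm P$.

**Example.** Take the path $r_1-c_1-r-c_2-r_2$, rooted at the row $r$. Each subtree $\{c_i,r_i\}$ has word $10$. Joining the first subtree to $r$ gives $201$. In the Sum of $201$ and $10$, the words that survive the remaining steps are $01201$ and $10021$, each with one puzzle. They end as $01100$ and $10010$. Hence $S^D\cong S^{(2,2)}\oplus S^{(2,1,1)}$.

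**Proposition 2.2.** *Every northwest diagram has a tame assembly.*

*Proof.* For a Young diagram $\mu\subseteq D$, define a layered diagram $(D,\mu)$ with boxes $D\setminus\mu$ and one vertex in each layer. The columns appear in increasing order and the rows in decreasing order, with exactly $\mu_i$ columns before row $i$.

We show, by induction on the number of vertices, that $(D,\mu)$ can be built using only Sums with a single vertex. The case of one vertex is trivial.

If $(i,j)$ is a removable corner of $\mu$, then column $j$ immediately precedes row $i$. Merging these two layers and then Splitting gives $(D,\mu\setminus\{(i,j)\})$. So it suffices to treat the largest Young diagram $\delta\subseteq D$.

Some vertex $v$ has all its boxes in $\delta$. If there is an empty row or column, take it. Otherwise take column $1$: every row above its lowest box is nonempty, so by the northwest condition it meets column $1$.

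Deleting $v$ gives a northwest diagram $D'$ and a Young diagram $\delta'\subseteq D'$. After inserting empty layers, $(D,\delta)$ is the Sum of $(D',\delta')$ and $v$. This completes the induction.

Finally, in $(D,\varnothing)$, Merge all the rows and Merge all the columns. ∎

## 3. Proof of Theorem B

Fix $\lambda\vdash d$. Let $L$ be a space of $k\times m$ matrices with basis $M_1,\dots,M_d$. For a $k\times k$ matrix $P$ and an $m\times m$ matrix $Q$, define
$$\theta_L(P,Q)=\det\big((PM_sQ)_{ij}\big)_{s\in[d],\ (i,j)\in\lambda}.$$
Let $H(L)$ be the span of the polynomials $\theta_L(\,\cdot\,,Q)$ as $Q$ varies, and put $\rho_\lambda(L)=\dim H(L)$. Neither depends on the choice of basis.

**Lemma 3.1.** $\rho_\lambda(L_D)=c_\lambda(D)$.

*Proof.* List the boxes of $D$ as $(r_s,c_s)$ and those of $\lambda$ as $(i_s,j_s)$. Use the matrix units as the basis of $L_D$. In $\mathbb C[S_d]$, put
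$$a(P)=\sum_\pi\Big(\prod_sP_{i_{\pi(s)},r_s}\Big)\pi^{-1},\qquad b(Q)=\sum_\pi \operatorname{sgn}(\pi)\Big(\prod_sQ_{c_s,j_{\pi(s)}}\Big)\pi .$$
Let $\tau$ extract the coefficient of the identity. Expanding the determinant gives $\theta_{L_D}(P,Q)=\tau(b(Q)a(P))$.

Two permutations give the same monomial in $P$ exactly when they lie in the same double coset of the row groups of $\lambda$ and $D$. So the elements $a(P)$ span $R(D)\mathbb C[S_d]R(\lambda)$. Likewise, the elements $b(Q)$ span $C(\lambda)\mathbb C[S_d]C(D)$. Therefore $\rho_\lambda(L_D)$ is the rank of the bilinear form
$$(x,y)\longmapsto\tau\big(C(\lambda)\,y\,C(D)R(D)\,x\,R(\lambda)\big)=\tau\big(R(\lambda)C(\lambda)\,y\,C(D)R(D)\,x\big).$$
The pairing $\tau(zx)$ is nondegenerate, so this rank is $\dim R(\lambda)C(\lambda)S^D$. This equals $c_\lambda(D)$, because $R(\lambda)C(\lambda)$ is a nonzero multiple of a primitive idempotent of type $\lambda$. ∎

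Theorem B now follows from the next proposition. Section 4 will also need it for spaces that do not come from diagrams. The proof adapts Belkale's construction of independent invariants from the points of a Schubert intersection [B].

**Proposition 3.2.** *For every linear space $L$, we have $g_\lambda(L)\le\rho_\lambda(L)$. If $\rho_\lambda(L)>0$, then $g_\lambda(L)>0$.*

*Proof.* Let $F$ be a general complete flag in $\mathbb C^{k+m}$, and put $n_i=m+i-\lambda_i$. Let $\Omega$ be the Schubert cell of those $\Lambda$ for which $\dim(\Lambda\cap F_j)$ jumps exactly at $n_1,\dots,n_k$. Its closure has class $\sigma_\lambda$.

Identify a matrix $M$ with $\operatorname{rowspan}[I\mid M]$. By Kleiman transversality [K], $L\cap\Omega$ consists of $g_\lambda(L)$ points, and the intersection is transverse.

Using row vectors, put $\iota_M(v)=(v,vM)$ and $\pi_M(v,w)=w-vM$. For $M\in L\cap\Omega$, the spaces
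$$A_i^M=\iota_M^{-1}(F_{n_i}),\qquad B_i^M=\pi_M(F_{n_i})$$
have dimensions $i$ and $m-\lambda_i$. The standard description of the tangent space to a Schubert cell is
$$T_M\Omega=\{N: A_i^MN\subseteq B_i^M\text{ for all }i\}.$$

Choose an invertible $P_M$ whose first $i$ rows span $A_i^M$, for each $i$. Choose an invertible $Q_M$ whose first $\lambda_i$ columns span the annihilator of $B_i^M$, for each $i$. For $M,M'\in L\cap\Omega$, we have $\theta_L(P_M,Q_{M'})=0$ exactly when some nonzero $N\in L$ satisfies
$$A_i^MN\subseteq B_i^{M'}\quad\text{for all }i.$$

If $M=M'$, no such $N$ exists, by transversality. If $M\ne M'$, then $N=M-M'\in L$ works, because $v(M-M')=\pi_{M'}\iota_M(v)$. So the matrix $\big(\theta_L(P_M,Q_{M'})\big)_{M,M'}$ is diagonal and invertible. This proves the inequality.

Now suppose $\rho_\lambda(L)>0$. Then $\theta_L(P,Q)\neq0$ for some invertible $P,Q$. The matrices that vanish on $\lambda$ form a Schubert cell of type $\lambda$ for a coordinate flag, and $PLQ$ meets this cell transversally at $0$. A transverse intersection point persists under small changes of the flag, so $g_\lambda(PLQ)>0$. Since $X_{PLQ}$ is a $GL_{k+m}$-translate of $X_L$, we get $g_\lambda(L)>0$. ∎

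## 4. Proof of Theorem C

By [HKS], a diagram is chordal bipartite if and only if its rows and columns can be numbered so that
$$i<i',\quad j<j',\quad (i,j'),(i',j),(i',j')\in D\quad\Longrightarrow\quad(i,j)\in D. \tag{Γ}$$
Write $D_j\subseteq[k]$ for column $j$. Condition (Γ) implies:

> **(N)** For each $i$, the sets $D_j\cap[i]$ with $i\in D_j$ form a chain under inclusion.

We prove $g_\lambda(D)=c_\lambda(D)$ for all diagrams satisfying (N). The induction is first on $k$, and then on the number of columns that properly contain $\{k\}$. The case $k=0$ is trivial. Let $p$ be the number of columns equal to $\{k\}$.

First suppose that no column properly contains $\{k\}$. Then $D$ is the disjoint union of a diagram $D'$ with $k-1$ rows and a row of length $p$. The module $S^D$ is induced from $S^{D'}\otimes S^{(p)}$. The variety $X_D$ is the image of $X_{D'}\times\mathbb P^p$ under the direct sum embedding, which pulls $\sigma_\lambda$ back to $\sum c^\lambda_{\mu\nu}\,\sigma_\mu\times\sigma_\nu$. So both families of numbers are obtained from those of $D'$ by Pieri's rule, and they agree by induction.

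Otherwise, let $K=A\sqcup\{k\}$ be a smallest column that properly contains $\{k\}$. Append an empty column to $D$, which changes neither family of numbers. Call the following $p+2$ columns *special*: the chosen column $K$, the $p$ columns $\{k\}$, and the new empty column. Call the others *ordinary*. By (N), every ordinary column either omits $k$ or contains $K$.

Put $\ell=\sum_{i\in A}e_i\in\mathbb C^k$. We define three $d$-dimensional spaces of matrices by prescribing a subspace for each column. In all three, an ordinary column $j$ ranges over the coordinate subspace $\mathbb C^{D_j}$. The special columns range as follows.

| | chosen column | the $p$ columns | new column |
|---|---|---|---|
| $L^0$ | $\mathbb C^A$ | $\mathbb Ce_k$ | $\mathbb Ce_k$ |
| $L=L_D$ | $\mathbb C^K$ | $\mathbb Ce_k$ | $0$ |
| $L'$ | $\mathbb C^A$ | $\mathbb C\ell$ | $\mathbb C\ell$ |

Passing from $L^0$ to $L'$ and to $L$ is analogous to Steps A and B of [L1], and to the moves of James and Peel [JP]. The difference is that row $k$ is moved onto a sum of rows, so $L'$ need not come from a diagram.

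**Lemma 4.1.** $\rho_\lambda(L^0)\ge\rho_\lambda(L)+\rho_\lambda(L')$.

**Lemma 4.2.** $[X_{L^0}]=[X_L]+[X_{L'}]$.

These lemmas finish the induction, by a comparison like the one in [L1, §4]. The space $L^0$ comes from a diagram that satisfies (N) and has fewer columns properly containing $\{k\}$. Hence
$$g_\lambda(L)+g_\lambda(L')=g_\lambda(L^0)=\rho_\lambda(L^0)\ge\rho_\lambda(L)+\rho_\lambda(L').$$
Proposition 3.2, applied to $L$ and $L'$, now forces $g_\lambda(L)=\rho_\lambda(L)=c_\lambda(D)$.

### Proof of Lemma 4.1

Use the evident bases, chosen column by column. Let $Q_0$ be the column operation that adds the new column to the chosen column and then sets the new column to zero. It carries the basis of $L^0$ to that of $L$. Thus $\theta_L(P,Q)=\pm\theta_{L^0}(P,Q_0Q)$, and so $H(L)\subseteq H(L^0)$.

Let $P_\varepsilon$ fix $e_i$ for $i<k$ and send $e_k$ to $\ell+\varepsilon e_k$. It is the identity on $\mathbb C^B$ when $k\notin B$. When $B\supseteq K$, it preserves $\mathbb C^B$ and has determinant $\varepsilon$ there.

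Let $n$ be the number of ordinary columns containing $K$. Since $\theta$ is multilinear and alternating in the basis,
$$\theta_{L^0}(PP_\varepsilon,Q)=\varepsilon^n\theta_{L'}(P,Q)+O(\varepsilon^{n+1}),\qquad \theta_L(PP_\varepsilon,Q)=O(\varepsilon^{n+1}).$$
Consider the linear map that sends a polynomial $f(P)$ to the coefficient of $\varepsilon^n$ in $f(PP_\varepsilon)$. It maps $H(L^0)$ onto $H(L')$ and kills $H(L)$. ∎

### Proof of Lemma 4.2

**Step 1: a tower of projective bundles.** Put $V=\mathbb C^k$. Let $\mathcal B$ consist of the singletons in $[k]$ and the nonempty sets $D_j\cap[i]$. By (N), the members of $\mathcal B$ with maximum $i$ form a chain
$$\{i\}=B_1\subsetneq\dots\subsetneq B_r.$$
Each $B_t\setminus\{i\}$ is empty or belongs to $\mathcal B$.

Put $V_\varnothing=0$. At stage $i=1,\dots,k$, choose successively, for $t=r,\dots,1$, a subspace $V_{B_t}$ of dimension $|B_t|$ with
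$$V_{B_t\setminus\{i\}}\subset V_{B_t}\subseteq V_{B_{t+1}},$$
where $V_{B_{r+1}}$ means $V$. Write $V_i$ for the line $V_{\{i\}}$.

We claim that each choice is a projective bundle, and that $V_B\subseteq V_{B'}$ whenever $B\subseteq B'$. Assume this before stage $i$. Then $V_{B_t\setminus\{i\}}$ is a subbundle of $V_{B_{t+1}}$, so the choices at stage $i$ are projective bundles. The resulting variety is therefore smooth and irreducible. On the dense open set where $V_1,\dots,V_i$ are independent, $V_B=\bigoplus_{j\in B}V_j$. So the inclusions hold there, and hence everywhere.

Let $T$ be the whole tower, and let $T'$ be the tower with its last choice omitted. At stage $k$ we have $B_2=K$. Thus $T=\mathbb P(V_K)\to T'$, and its tautological line is $\mathcal O(-1)=V_k$.

**Step 2: a dimension estimate.** We claim:

> $(*)$ The locus in $T'$ where the lines $V_i$, $i\in A$, span a space of dimension $|A|-q$ has codimension at least $q$.

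The fibres of stage $i$ are irreducible and of constant dimension. On every fibre, $V_i$ takes all values in $\mathbb P(V)$. Indeed, given $V_i$, one can choose the spaces in increasing order, because $V_{B_t}+V_{B_{t+1}\setminus\{i\}}$ has dimension at most $|B_{t+1}|$.

Hence $V_i\subseteq V_1+\dots+V_{i-1}$ is a proper closed condition on every fibre of stage $i$. Imposing it at $q$ stages gives codimension at least $q$. On the locus in $(*)$, it holds for at least $q$ indices $i\in A\subseteq[k-1]$. This proves $(*)$.

**Step 3: the three classes.** We work in $GL(V)$-equivariant Chow groups [EG], and write $e$ for the top Chern class. For a matrix space $J$, let
$$\widehat X_J=\overline{\{[\,h\mid hM\,]:h\in GL(V),\ M\in J\}}\subseteq V^{k+m}.$$
On the open set of matrices of rank $k$, its equivariant class restricts to $[X_J]$. It is therefore enough to prove the identity for the varieties $\widehat X_J$. Denote the first $k$ columns of a matrix by $v_1,\dots,v_k$.

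For $J=L$ or $L^0$, consider the subbundle of $T\times V^{k+m}$ in which $v_i\in V_i$ and each remaining column lies in $V_B$, where $\mathbb C^B$ is its prescribed subspace. This subbundle maps properly onto $\widehat X_J$. The map is birational, since independent vectors $v_1,\dots,v_k$ determine the point of $T$. Put
$$\eta=\prod_{i<k}e(V/V_i)\prod_{j\text{ ordinary}}e(V/V_{D_j}),\qquad \xi=e(V/\mathcal O(-1)).$$
The class of a subbundle is the top Chern class of the quotient. Therefore
$$[\widehat X_{L^0}]=\int_T\eta\,e(V/V_A)\,\xi^{p+2},\qquad [\widehat X_L]=\int_T\eta\,e(V/V_K)\,e(V)\,\xi^{p+1}. \tag{1}$$

For $L'$, let $\mathcal E\to T'$ be the vector bundle that records the following vectors:

- $v_i\in V_i$ for $i<k$, and $v_k\in V_K$;
- a vector in $V_{D_j}$ for each ordinary column $j$;
- a vector in $V_A$ for the chosen column.

Put $s=\sum_{i\in A}v_i\in V_A$. Over the locus in $(*)$, the equation $s=0$ imposes $|A|-q$ independent linear conditions. So $\{s=0\}$ has codimension at least $|A|$ in $\mathcal E$.

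In $\mathcal E\times_{T'}\mathbb P(V_A)$, let $Z$ be the zero scheme of the section of $V_A/\mathcal O(-1)$ induced by $s$. This bundle has rank $|A|-1$, so every component of $Z$ has dimension at least $\dim\mathcal E$. Over $\{s\neq0\}$, the projection $Z\to\mathcal E$ is an isomorphism. The part of $Z$ over $\{s=0\}$ has dimension at most
$$(\dim\mathcal E-|A|)+(|A|-1)<\dim\mathcal E.$$
Thus $Z$ is irreducible and generically reduced, of the expected dimension, and its class is $e(V_A/\mathcal O(-1))$.

Now let the remaining $p+1$ special columns range over $\mathcal O(-1)$. The resulting vector bundle over $Z$ maps properly and birationally onto $\widehat X_{L'}$, because $s=h\ell$ when $h=(v_1,\dots,v_k)$. Using $e(V/V_A)\,e(V_A/\mathcal O(-1))=\xi$, we obtain
$$[\widehat X_{L'}]=\int_{\mathbb P(V_A)}\eta\,e(V/V_K)\,\xi^{p+2}. \tag{2}$$

**Step 4: comparison.** On $T$, put $z=c_1(\mathcal O(-1))$ and $z'=c_1(V_K/V_A)$. Then $e(V)=z\xi$ and $e(V/V_A)=z'e(V/V_K)$. By (1),
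$$[\widehat X_{L^0}]-[\widehat X_L]=\int_T(z'-z)\,\eta\,e(V/V_K)\,\xi^{p+2}.$$
The divisor $\mathbb P(V_A)\subset\mathbb P(V_K)=T$ has class $z'-z$, so the right side equals (2). This proves Lemma 4.2, and with it Theorem C. ∎

## 5. Proof of Theorem A

**Lemma 5.1.** *A diagram with an assembly is chordal bipartite.*

*Proof.* There are total orders on the rows and on the columns such that, at every stage of the assembly, the layer index is weakly increasing in each order. To construct them, interleave the orders of the two summands at each Sum, and keep the orders at all other steps.

Number the rows in decreasing order and the columns in increasing order. We verify (Γ).

Suppose that $i<i'$, $j<j'$, and that $(i,j')$, $(i',j)$, $(i',j')$ are boxes. Take a minimal subexpression containing these three boxes. They form a connected graph, so its last operation is a Split that creates at least one of them.

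Just before this Split, one of the rows $i,i'$ shares a layer with one of the columns $j,j'$. So column $j$ is in a layer weakly before that of row $i$. At the end of the assembly, it is strictly after row $i$. Only a Split of a layer containing both can cause this change, and that Split creates $(i,j)$. ∎

By Theorem C and Propositions 2.1 and 2.2, it remains to show that the runs compute $g_\lambda(D)$.

Take a layered diagram with layers $U_0,\dots,U_t$ and vertex set $U$. Let $\mathrm{Fl}$ be the variety of flags $F_0\subseteq\dots\subseteq F_t=\mathbb C^U$ with $\dim F_i=|U_0|+\dots+|U_i|$. Given a scalar $a_{rc}$ for each box, define vectors for the columns $c$ and rows $r$, and a flag, by
$$f_c=e_c,\qquad f_r=e_r+\sum_{c:\,(r,c)\text{ a box}}a_{rc}e_c,\qquad F_i=\langle f_v:v\in U_0\cup\dots\cup U_i\rangle.$$
The matrix of the $f_v$ is block unitriangular. So this embeds the affine space of the $a_{rc}$ in a big cell of $\mathrm{Fl}$. Let $Y$ be the closure of the image. At the end of the assembly, $Y=X_D$.

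Order the basis of $\mathbb C^U$ as $e_1,\dots,e_n$. A word $w$ defines the Schubert variety
$$Z_w=\big\{F:\dim(F_i\cap\langle e_1,\dots,e_j\rangle)\ge\#\{s\le j:w_s\le i\}\text{ for all }i,j\big\}.$$
Its dimension is the number of inversions of $w$, and its class does not depend on the order of the basis. Using final segments instead of initial segments defines the opposite Schubert variety $Z^w$. The classes $\sigma_w=[Z^w]$ form the dual basis to the $[Z_w]$, and $[Z_w]=\sigma_{w^{\rm rev}}$.

**Claim.** *At every stage, the coefficient of $[Z_w]$ in $[Y]$ is the number of runs of that subexpression which produce $w$.*

This is clear for a single vertex. We check each operation.

**Merge.** Forgetting one subspace maps the old $Y$ birationally onto the new $Y$, since both have the same coordinates $a_{rc}$. It maps $Z_w$ onto $Z_{w'}$, where $w'$ is obtained by identifying the two letters. This map is birational if no inversion is lost, and it lowers the dimension otherwise. So pushforward is given by the Merge rule.

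**Split.** Let $\pi$ forget the new subspace. It is a Grassmann bundle of relative dimension $|R||C|$. The new parameters do not change the old flag, so the new $Y$ lies in $\pi^{-1}(Y_{\rm old})$. These two varieties are irreducible of the same dimension, and hence equal.

The preimage of $Z_w$ is the Schubert variety of the refinement of $w$ with the most inversions. So pullback is given by the Split rule.

**Sum.** The new $Y$ is the image of $Y_1\times Y_2$ under the direct sum embedding $F_i=F_i'\oplus F_i''$. We must expand the class of the image of $Z_u\times Z_v$. We follow the method of Bergeron and Sottile [BS].

List the coordinates of the first summand first. Then the image is $Z_{uv}\cap Z^{\bar u\bar v}$. Indeed, the conditions at the boundary between $u$ and $v$ force every $F_i$ to split as $F_i'\oplus F_i''$, with the required dimensions. For such flags, the other conditions of $Z_{uv}$ say that $F'\in Z_u$ and $F''\in Z_v$. The other conditions of $Z^{\bar u\bar v}$ hold automatically.

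Opposite Schubert varieties meet generically transversally. So the coefficient of $[Z_w]$ in the image is
$$\int_{\mathrm{Fl}}\sigma_{\bar u\bar v}\,\sigma_w\,\sigma_{(uv)^{\rm rev}}. \tag{3}$$

Suppose there are three layers. The two-step puzzle theorem [BKPT, Theorem 1] says that $\int\sigma_x\sigma_y\sigma_z$ is the number of puzzles with clockwise sides $x,y,z$. This gives the first Sum rule.

Suppose instead that $v=a$ is a single letter, and let $p$ be the number of letters $\le a$ in $ua$. Pullback to the complete flag variety is injective, and it sends $\sigma_w$ to the class of the Schubert polynomial $\mathfrak S_{\operatorname{std}(w)^{-1}}$. The permutation $\operatorname{std}(\bar ua)^{-1}$ is
$$1,\dots,p-1,\ n,\ p,\dots,n-1,$$
whose Schubert polynomial is $h_{n-p}(x_1,\dots,x_p)$.

Pieri's rule for flag varieties [S] says that $\mathfrak S_\pi\,h_q(x_1,\dots,x_p)$ is the sum of $\mathfrak S_{\pi'}$, each with coefficient one, over the permutations
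$$\pi'=\pi\,t_{a_1b_1}\cdots t_{a_qb_q}.$$
Here $a_i\le p<b_i$, the $b_i$ are distinct, and each transposition raises the length by one.

Apply this with $\pi=\operatorname{std}(w)^{-1}$, $\pi'=\operatorname{std}(ua)^{-1}$ and $q=n-p$. Every $b\in\{p+1,\dots,n\}$ must then occur exactly once. Inverting the permutations and reversing the chain shows that (3) is given by the second Sum rule.

This proves the claim. For a word $w$ in $0$ and $1$, the integral $\int_{Z_w}\sigma_\lambda$ is $1$ if $w$ has output $\lambda$, and $0$ otherwise. So the number of runs with output $\lambda$ is $g_\lambda(D)$. By Lemma 5.1 and Theorem C, it is also $c_\lambda(D)$. ∎

Tameness was used only to evaluate (3). For an arbitrary assembly, the same proof expresses $c_\lambda(D)$ as a subtraction-free sum of products of Schubert structure constants.
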